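\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\rn{\mathbb R^n}
\newcommand\PP{\mathcal P}
\newcommand\HH{\mathcal H}
\newcommand\WW{\mathcal W}
\newcommand\cB{\overline B}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\der}{der}

\title{Whitney's extension problem for $m$-times differentiable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

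\begin{document}
\maketitle

\begin{abstract}
Let $E\subset\rn$ be closed and $m\in\N$. We characterize the functions $f\colon E\to\R^d$ that extend to an $m$-times differentiable function on $\rn$. No derivatives are given in advance, and the $m$-th derivative of the extension may be discontinuous or locally unbounded. The criterion is a refinement of affine spaces of polynomials, iterated a number of times that depends only on $m$, $n$ and $d$. It also decides whether a linear system with arbitrary variable coefficients has an $m$-times differentiable solution. The proof uses the non-tangential extension of Baire one functions, in the way it was applied to first derivatives by M.~Koc and J.~Kol\'a\v r.
\end{abstract}

The main result is to differentiable functions what Fefferman's theorem \cite{Fef} is to $C^m$ functions. It can also be read as a higher-order theorem of Aversa--Laczkovich--Preiss type \cite{ALP} in which the derivatives have to be found.

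\section{Introduction}

In 1934, H.~Whitney described the restrictions of $C^m$ functions to a closed set $E\subset\rn$ in two situations: when all derivatives are prescribed on $E$ \cite{W1}, and when only the values are prescribed but $n=1$ \cite{W2}. For a given class of functions, the task of recognizing the restrictions from their values alone is now called \emph{Whitney's extension problem}. After work of G.~Glaeser \cite{Gl}, of Yu.~Brudnyi and P.~Shvartsman, and of E.~Bierstone, P.~Milman and W.~Paw\l ucki \cite{BMP}, it was solved for $C^m(\rn)$ by C.~Fefferman \cite{Fef}. In \cite{FL}, C.~Fefferman and G.~K.~Luli treated vector-valued functions and linear systems.

For the class $D^m$ of functions that are merely $m$-times differentiable, the problem is older. The case $m=n=1$ was settled by V.~Jarn\'\i k \cite{J} for perfect sets in 1923, and by J.~Ma\v r\'\i k \cite{Mar} for closed sets; see the survey \cite{CS}. In \cite{Ci}, K.~C.~Ciesielski solved it for all $m$ and perfect subsets of $\R$.

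In several variables, the known results start from given derivatives. V.~Aversa, M.~Laczkovich and D.~Preiss \cite{ALP} proved that a relative first derivative of $f$ comes from a differentiable extension exactly when it is a Baire one function. Their theorem was strengthened by M.~Koc and L.~Zaj\'\i\v cek \cite{KZ}, and carried over to normed spaces by M.~Koc and J.~Kol\'a\v r \cite{KK2}. H.~Fejzi\'c, D.~Rinne and C.~E.~Weil \cite{FRW} obtained, under an additional hypothesis, an analogue for Peano derivatives. As far as we know, no characterization of the restrictions of $D^m(\rn)$ was available for $m,n\ge2$.

We solve the problem for all $m$ and $n$. Let $\PP_{m-1}$ be the space of $\R^d$-valued polynomials on $\rn$ of degree less than $m$. To a family $L$ of affine spaces $L(x)\subset\PP_{m-1}$, $x\in E$, of candidates for the Taylor polynomials, we assign a smaller family $L'$ in two steps. The first step finds the polynomials of degree at most $m$ that pass a test on sets of boundedly many points (Definition~\ref{def:prol}). The second tests these polynomials on portions of compact subsets of $E$ (Definitions~\ref{def:adm} and~\ref{def:ref}). Neither step asks for the existence of any function on an infinite set.

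\begin{theorem}\label{thm:main}
Let $m,n,d\in\N$, let $E\subset\rn$ be closed and let $f\colon E\to\R^d$ be arbitrary. Put
\[
L_0(x)=\{p\in\PP_{m-1}: p(x)=f(x)\},\qquad L_{l+1}=(L_l)',\qquad N=2\dim\PP_{m-1}+2 .
\]
Then
\begin{enumerate}[(i)]
\item $L_l=L_N$ for every $l\ge N$,
\item $f$ has an $m$-times differentiable extension $F\colon\rn\to\R^d$ if and only if $L_N(x)\ne\emptyset$ for every $x\in E$.
\end{enumerate}
Moreover, if such an extension exists, then
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item for each $a\in E$, the Taylor polynomials of order $m-1$ at $a$ of all such extensions form exactly the set $L_N(a)$,
\item $F$ can be chosen real analytic on $\rn\setminus E$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[(a)]
\item The equation $F=f$ may be replaced by any linear system $M(x)F(x)=f(x)$, $x\in E$, with no regularity of the matrix $M$; see Corollary~\ref{cor:bundle}. This solves the Brenner--Hochster--Koll\'ar problem \cite[Problem~1]{FL} for the class $D^m$.
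\item If $n\ge2$, the second step cannot be omitted for any $m$; see Remark~\ref{rem:example}.
\item If $n=1$, extendability amounts to a single condition on divided differences, for every closed set (Proposition~\ref{prop:line}). For semialgebraic data, the criterion yields an algorithm (Proposition~\ref{prop:semialg}).
\end{enumerate}
\end{remark}

For Peano differentiability, the one-dimensional extension problem was solved by H.~Volkmer \cite{V}. Our method uses the continuity of the derivatives of order less than $m$, so it leaves the following question open.

\begin{question}
Is there a similar criterion for $m$-times Peano differentiable extensions when $m,n\ge2$?
\end{question}

The idea that we take from \cite{KK2} is to evaluate the top derivative in Whitney's formula off the closed set, using the next theorem. It originates in \cite[Theorem~6]{ALP}; we state only the part that we need.

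\begin{theorem}[{\cite[Theorem 1.1]{KK1}}]\label{thm:NT}
Let $K\subset\rn$ be a nonempty closed set and $a\mapsto A_a$ a Baire one map of $K$ into a normed space. Then there is a map $\widetilde A$ of $\rn\setminus K$ into that space such that, for every $a\in\partial K$,
\begin{equation}\tag{NT}\label{NT}
\|\widetilde A(z)-A_a\|\,\dist(z,K)=o(|z-a|)\qquad\text{as }z\to a,\ z\notin K .
\end{equation}
\end{theorem}

We apply it to a portion of the set of points near which the problem cannot be solved, and conclude that this set is empty. Our other main tools are Fefferman's theorem, used in order $m-1$, and Whitney's spectral theorem.

Section~\ref{sec:prelim} introduces the refinement and recalls these two theorems. Section~\ref{sec:jets} deals with prescribed derivatives, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Appendix~\ref{app:sel} contains the proof of a selection lemma, and Appendix~\ref{app:special} treats two special cases.

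\section{Basic notions and preliminaries}\label{sec:prelim}

We fix $m,n,d$ and a nonempty closed set $E\subset\rn$. Open and closed balls are denoted by $B(a,r)$ and $\cB(a,r)$. Unless stated otherwise, \emph{formulas containing a multi-index $\alpha$ are meant for all $|\alpha|\le m-1$}. The letter $C$ denotes constants that may change from line to line.

Let $\PP_s$ be the space of polynomial maps $\rn\to\R^d$ of degree at most $s$, and $\HH$ the space of those that are homogeneous of degree $m$. Both carry the Euclidean norm of the coefficients. For open $U\subset\rn$, let $D^m(U)$ consist of the maps $U\to\R^d$ whose partial derivatives of order at most $m-1$ exist and are Fr\'echet differentiable at every point. The Taylor polynomials of $F$ at $x$ of orders $m-1$ and $m$ are denoted by $J_xF$ and $T_xF$, respectively. If $P^{\rm top}\in\HH$ is the part of $P\in\PP_m$ of degree $m$, then
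\[
P=J_xP+P^{\rm top}(\cdot-x)\qquad\text{for every }x\in\rn .
\]

For $G$ of class $C^{m-1}$, put $\|G\|_{a,r}=\max_\alpha\sup_{\cB(a,r)}r^{|\alpha|-m}|\partial^\alpha G|$. We use Taylor's theorem in two forms. If $F\in D^m(U)$ and $a\in U$, then
\begin{equation}\label{eq:T1}
\lim_{r\to0+}\|F-T_aF\|_{a,r}=0 .
\end{equation}
If $G$ is of class $C^{m-1}$ on a ball $B$ and $x,y\in B$, then
\begin{equation}\label{eq:T2}
|\partial^\alpha(G-J_xG)(y)|\le C\,|x-y|^{m-1-|\alpha|}\max_{|\beta|=m-1}\sup_B|\partial^\beta G| .
\end{equation}

A map from a closed subset of $\rn$ into a finite-dimensional space is \emph{Baire one} if it is a pointwise limit of continuous maps or, equivalently, if preimages of open sets are $F_\sigma$. A continuous function of finitely many Baire one maps is Baire one. By Baire's theorem, the restriction of a Baire one map to a nonempty compact set has a point of continuity. For $F\in D^m(U)$, the map $x\mapsto T_xF$ is Baire one, as difference quotients show.

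\begin{lemma}\label{l:converse}
Let $U$ be open, $K$ closed, $F\in D^m(U\setminus K)$ and $P_a\in\PP_m$ for $a\in K\cap U$. Put $F_\alpha=\partial^\alpha F$ on $U\setminus K$ and $F_\alpha(a)=\partial^\alpha P_a(a)$ for $a\in K\cap U$. Suppose that, for every $a\in K\cap U$,
\begin{equation}\label{eq:converse}
F_\alpha(y)-\partial^\alpha P_a(y)=o(|y-a|^{m-|\alpha|})\qquad\text{as }y\to a .
\end{equation}
Then $F_0\in D^m(U)$ and $T_aF_0=P_a$ for $a\in K\cap U$.
\end{lemma}

\begin{proof}
Since $m-|\alpha|\ge1$, each $F_\alpha$ is differentiable at $a\in K\cap U$, with the same derivative as $\partial^\alpha P_a$. So all $F_\alpha$ are differentiable on $U$, and $\partial_iF_\alpha=F_{\alpha+e_i}$ for $|\alpha|\le m-2$.
\end{proof}

\begin{definition}
A \emph{bundle} over $E$ is a family $L$ of sets $L(x)\subset\PP_{m-1}$, $x\in E$, such that
\begin{equation}\label{eq:bundle}
J_x(\varphi p+(1-\varphi)p')\in L(x)\quad\text{for all }p,p'\in L(x)\text{ and all real polynomials }\varphi .
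\end{equation}
Equivalently, each \emph{fiber} $L(x)$ is empty or is a coset of a linear space $I(x)$ invariant under the maps $q\mapsto J_x(\varphi q)$.

A \emph{section} of $L$ on an open set $U$ is a $C^{m-1}$ map $G\colon U\to\R^d$ with $J_xG\in L(x)$ for all $x\in E\cap U$. It is a \emph{$D^m$-section} if also $G\in D^m(U)$.
\end{definition}

Gluing sections by a locally finite smooth partition of unity gives a section. The following theorem fixes the integer $k$ for the rest of the paper.

\begin{theorem}[Fefferman; Fefferman and Luli]\label{thm:Fef}
There are $k\in\N$ and $C_0>0$, depending only on $m,n,d$, with the following property. Let $L$ be a bundle with nonempty fibers over a compact set $X$, and let $M>0$. Assume:
\begin{enumerate}[(I)]
\item For all $a\in X$, $p\in L(a)$ and $\eps>0$ there is $\delta>0$ such that, whenever $a\in S\subset X\cap B(a,\delta)$ and $\card S\le k+1$, there are $p_x\in L(x)$, $x\in S$, with $p_a=p$ and $|\partial^\alpha(p_x-p_y)(y)|\le\eps|x-y|^{m-1-|\alpha|}$ for distinct $x,y\in S$.
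\item Whenever $S\subset X$ and $\card S\le k$, there are $p_x\in L(x)$, $x\in S$, with $|\partial^\alpha p_x(x)|\le M$ and $|\partial^\alpha(p_x-p_y)(y)|\le M|x-y|^{m-1-|\alpha|}$ for distinct $x,y\in S$.
\end{enumerate}
Then $L$ has a section $G$ on $\rn$ with $|\partial^\alpha G|\le C_0M$.
\end{theorem}

For $d=1$ and $m\ge2$ this is the quantitative main theorem of \cite{Fef} (Theorem~3 there). The reduction of \cite{FL} gives the general case, including the bound, as follows. At $(x,0)\in X\times\{0\}\subset\rn\times\R^d$, take all real polynomials $v\cdot p(y)+R(y,v)$ of degree at most $m$ such that $p\in L(x)$ and every monomial of $R$ is at least quadratic in $v$. They form a coset of an ideal of $m$-jets. These cosets satisfy (I) and (II) in order $m$: keep $R$ fixed in (I), and take $R=0$ in (II). If $g\in C^m(\R^{n+d})$ is given by the scalar theorem, put $G=\nabla_vg(\cdot,0)$.

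\begin{theorem}[Whitney \cite{W3}; see {\cite[Theorem II.1.3]{Mal}}]\label{thm:spectral}
Let $U\subset\rn$ be open. Equip $C^{m-1}(U,\R^d)$ with the topology of locally uniform convergence of all derivatives of order at most $m-1$, and let $\mathcal M$ be a closed $C^{m-1}(U,\R)$-submodule. If $G\in C^{m-1}(U,\R^d)$ and $J_xG\in J_x\mathcal M$ for every $x\in U$, then $G\in\mathcal M$.
\end{theorem}

We now define the refinement.

\begin{definition}\label{def:prol}
Let $L$ be a bundle and $a\in E$. The \emph{prolongation} $L^+(a)$ is the set of all $P\in\PP_m$ with the following property. For every $\eps>0$, all sufficiently small $r>0$ and every $S$ with $a\in S\subset E\cap\cB(a,r)$ and $\card S\le k+1$, there are $q_x\in\PP_{m-1}$, $x\in S$, such that
\begin{equation}\label{eq:prol}
q_a=0,\qquad J_xP+q_x\in L(x),\qquad
|\partial^\alpha(q_x-q_y)(y)|\le\eps r\,|x-y|^{m-1-|\alpha|}\quad(x\ne y).
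\end{equation}
\end{definition}

Note that \eqref{eq:prol} implies $J_aP\in L(a)$ and
\begin{equation}\label{eq:size}
|\partial^\alpha q_x(x)|\le\eps r^{m-|\alpha|}\qquad(x\in S).
\end{equation}

\begin{definition}\label{def:adm}
Let $H(x)$, $x\in E$, be affine subspaces (possibly empty) of a Euclidean space $\WW$. Let $O\subset\WW$ be open and $K\subset E$ compact.
\begin{enumerate}[(i)]
\item $K$ is \emph{$0$-admissible for $O$} if $H(x)\cap O\ne\emptyset$ for all $x\in K$.
\item $K$ is \emph{$(l+1)$-admissible for $O$} if, for every $\eps>0$ and every nonempty compact $K'\subset K$, there are $x\in K'$, $\delta>0$ and an open ball $O'\subset O$ of radius less than $\eps$ such that $K'\cap\cB(x,\delta)$ is $l$-admissible for $O'$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:ref}
Let $L$ be a bundle, $\WW=\PP_{m-1}\times\HH$ and $H(x)=\{(J_xP,P^{\rm top}):P\in L^+(x)\}$. The \emph{refinement} $L'(a)$ consists of all $p\in L(a)$ such that, for every $\eps>0$, there is $\delta>0$ for which $E\cap\cB(a,\delta)$ is $(2\dim\WW+3)$-admissible for $B(p,\eps)\times\HH$. We call $L$ \emph{stable} if $L'=L$.
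\end{definition}

These sets $H(x)$ are affine by the following lemma.

\begin{lemma}\label{l:module}
If $P,P'\in L^+(a)$ and $\varphi$ is a real polynomial, then $T_a(\varphi P+(1-\varphi)P')\in L^+(a)$.
\end{lemma}

\begin{proof}
Let $Q=\varphi P+(1-\varphi)P'$ and $u=Q-T_aQ$. Let $r\le1/2$, and let $q_x$, $q'_x$ satisfy \eqref{eq:prol} for $P$, $P'$. Put $q''_x=J_x(\varphi q_x+(1-\varphi)q'_x)+J_xu$. Then $q''_a=0$, and $J_xT_aQ+q''_x\in L(x)$ by \eqref{eq:bundle}. We have
\[
\partial^\alpha\bigl(J_x(\varphi q_x)-J_y(\varphi q_y)\bigr)(y)
=\partial^\alpha\bigl(J_x(\varphi q_x)-\varphi q_x\bigr)(y)+\partial^\alpha\bigl(\varphi(q_x-q_y)\bigr)(y).
\]
Both terms are bounded by $C\eps r|x-y|^{m-1-|\alpha|}$, with $C$ independent of $\eps$, $r$ and $S$. For the first use \eqref{eq:T2} and \eqref{eq:size}; for the second use the Leibniz rule. The same holds for $(1-\varphi)q'_x$. For small $r$, \eqref{eq:T1} and \eqref{eq:T2} give this bound for $\partial^\alpha(J_xu-J_yu)(y)$ as well.
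\end{proof}

The meaning of admissibility is explained by the next lemma, which is proved in Appendix~\ref{app:sel}. A \emph{selection} of $H$ is a map $h$ with $h(x)\in H(x)$.

\begin{lemma}\label{l:sel}
In the setting of Definition~\ref{def:adm}, let $O$ be convex.
\begin{enumerate}[(i)]
\item If $H$ has a Baire one selection on $K$ with values in $O$, then $K$ is $l$-admissible for $O$ for all $l$.
\item If $K$ is $(2\dim\WW+3)$-admissible for $O$ and $\eta>0$, then $H$ has a Baire one selection $h$ on $K$ with $\dist(h(x),O)<\eta$ for all $x\in K$.
\end{enumerate}
\end{lemma}

Consequently, $p\in L(a)$ belongs to $L'(a)$ if and only if
\begin{equation}\tag{S}\label{S}
\begin{gathered}
\text{for every $\eps>0$ there are $\delta>0$ and a Baire one map $x\mapsto P_x\in L^+(x)$}\\
\text{on $E\cap\cB(a,\delta)$ such that $|J_xP_x-p|<\eps$ for all $x$ in this set.}
\end{gathered}
\end{equation}

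The next lemma is Glaeser's dimension argument \cite{Gl}, in the form used in \cite{BMP,Fef}.

\begin{lemma}\label{l:stab}
Let $H\mapsto H'$ be an operation on a class of families of affine subspaces of $\WW$, indexed by a topological space. Assume that
\begin{enumerate}[(a)]
\item $H'(x)\subset H(x)$,
\item if two families agree on an open set, then so do their images,
\item if $v\in H'(x)$, then $\dist(v,H(y))\to0$ as $y\to x$.
\end{enumerate}
Then the iterates $H_l$ of any $H_0$ coincide for $l\ge2\dim\WW+2$.
\end{lemma}

\begin{proof}
Let $w=\dim\WW$ and $\dim\emptyset=-1$. We show by induction on $j=0,\dots,w+1$ that $\dim H_{2j}(x)>w-j$ implies $H_l(x)=H_{2j}(x)$ for all $l\ge2j$. For $j=0$ this is vacuous, and for $j=w+1$ it gives the lemma.

Assume it for some $j\le w$, and let $\dim H_{2j+2}(x)\ge w-j$. By (c), $\dim H_{2j+1}(y)\ge w-j$ for all $y$ in an open neighborhood of $x$. For such $y$, either $\dim H_{2j}(y)>w-j$, or $H_{2j}(y)$ and $H_{2j+1}(y)$ have equal dimensions. In both cases $H_{2j+1}(y)=H_{2j}(y)$. By (b), all later iterates agree with $H_{2j}$ on this neighborhood.
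\end{proof}

\begin{lemma}\label{l:ref}
Let $L$ be a bundle. Then $L'$ is a bundle with the same $D^m$-sections as $L$, and the $N$-th iterated refinement of $L$ is stable.
\end{lemma}

\begin{proof}
If $P_x$ and $P'_x$ are as in \eqref{S} for $p$ and $p'$, then $T_x(\varphi P_x+(1-\varphi)P'_x)$ is a Baire one selection of $L^+$ by Lemma~\ref{l:module}. Its jet $J_x$ is uniformly close to $J_a(\varphi p+(1-\varphi)p')$ when $\eps$ and $\delta$ are small. So $L'$ is a bundle.

Let $F$ be a $D^m$-section of $L$ on $U$ and $a\in E\cap U$. By \eqref{eq:T1} and \eqref{eq:T2}, the polynomials $q_x=J_x(F-T_aF)$ show that $T_aF\in L^+(a)$. Hence \eqref{S} holds for $p=J_aF$ with $P_x=T_xF$. Thus $F$ is a section of $L'$; the converse is trivial.

Finally, \eqref{S} shows that Lemma~\ref{l:stab} applies in the space $\PP_{m-1}$.
\end{proof}

\section{Extensions with prescribed derivatives}\label{sec:jets}

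In this section, $K\subset\rn$ is a nonempty closed set and $P_a\in\PP_m$ is given for every $a\in K$. We write
\begin{equation}\label{eq:notation}
p_a=J_aP_a,\qquad A_a=P_a^{\rm top},\qquad R^a_x=p_x+A_a(\cdot-x)\qquad(a,x\in K).
\end{equation}
Thus $R^a_x$ has the lower-order derivatives given at $x$ and the top derivative given at $a$. In particular, $R^a_a=P_a$.

\begin{theorem}\label{thm:jets}
There is $F\in D^m(\rn)$ with $T_aF=P_a$ for all $a\in K$ if and only if
\begin{enumerate}[(i)]
\item $a\mapsto A_a$ is Baire one on $K$, and
\item for every $a\in K$, every $\eps>0$ and all sufficiently small $r>0$,
\begin{equation}\tag{W}\label{W}
|\partial^\alpha(p_y-R^a_x)(y)|\le\eps r\,|x-y|^{m-1-|\alpha|}\quad\text{for distinct }x,y\in K\cap\cB(a,r).
\end{equation}
\end{enumerate}
\end{theorem}

For $m=1$ this is \cite[Theorem~7]{ALP}; compare also \cite{FRW}. We prove a more flexible statement, in which the local pieces of the extension need not be polynomials.

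Assume (i) and (ii). For $y\notin K$, let $\varrho(y)=\dist(y,K)$ and let $\widehat y\in K$ be a nearest point. Take a Whitney partition of unity (see \cite[Chapter~VI]{St}). It consists of points $z_j\notin K$ and smooth functions $\phi_j$ with compact supports in the balls $B_j=B(z_j,\varrho_j/2)$, where $\varrho_j=\varrho(z_j)$, such that
\[
\sum_j\phi_j=1\ \text{ on }\rn\setminus K,\qquad|\partial^\alpha\phi_j|\le C\varrho_j^{-|\alpha|},
\]
and each $y\notin K$ has a neighborhood meeting at most $C$ balls $B_j$. With $\widetilde A\colon\rn\setminus K\to\HH$ from Theorem~\ref{thm:NT}, put
\begin{equation}\label{eq:Qj}
Q_j=p_{\widehat z_j}+\widetilde A(z_j)(\cdot-\widehat z_j),\qquad
|G|_j=\max_\alpha\,\sup_{B_j}\,\varrho_j^{|\alpha|-m+1}|\partial^\alpha G| .
\end{equation}
For every $a\in\partial K$, property \eqref{NT} gives
\begin{equation}\label{eq:QR}
|Q_j-R^a_{\widehat z_j}|_j\le C\,|\widetilde A(z_j)-A_a|\,\varrho_j=o(|z_j-a|)\qquad\text{as }z_j\to a .
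\end{equation}

\begin{proposition}\label{prop:glue}
Assume (i) and (ii) of Theorem~\ref{thm:jets}, and let $U$ be open. For each $j$ with $B_j\cap U\ne\emptyset$, let $G_j\in D^m(B_j)$. Suppose that, for every $a\in U\cap\partial K$,
\begin{equation}\label{eq:GQ}
|G_j-Q_j|_j=o(|z_j-a|)\qquad\text{as }z_j\to a .
\end{equation}
Put $F(y)=p_y(y)$ on $U\cap K$ and $F=\sum_j\phi_jG_j$ on $U\setminus K$. Then $F\in D^m(U)$ and $T_aF=P_a$ for all $a\in U\cap K$.
\end{proposition}

\begin{proof}
Clearly $F\in D^m(U\setminus K)$. We verify \eqref{eq:converse} at $a\in U\cap K$. For $y\in K$ it follows from \eqref{W} with $x=a$ and $r=|y-a|$.

Now let $y\to a$, $y\notin K$, and write $t=|y-a|$, $\varrho=\varrho(y)\le t$. If $y\in B_j$, then
\[
\tfrac23\varrho\le\varrho_j\le2\varrho,\qquad|z_j-a|\le2t,\qquad|\widehat z_j-\widehat y|\le4\varrho,\qquad\widehat y,\widehat z_j\in\cB(a,4t).
\]
The polynomials $R^a_{\widehat z_j}-R^a_{\widehat y}$ and $P_a-R^a_{\widehat y}$ have degree at most $m-1$. Their derivatives at $\widehat y$ are estimated by \eqref{W} with $r=4t$. Expanding them around $\widehat y$, we get, uniformly in $j$,
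\begin{align}
\partial^\alpha(R^a_{\widehat z_j}-R^a_{\widehat y})(y)&=o(t)\,\varrho^{m-1-|\alpha|},\label{eq:g1}\\
\partial^\alpha(P_a-R^a_{\widehat y})(y)&=o(t^{m-|\alpha|}).\label{eq:g2}
\end{align}
By \eqref{eq:QR}, \eqref{eq:GQ} and \eqref{eq:g1}, we have $\partial^\alpha(G_j-R^a_{\widehat y})(y)=o(t)\varrho^{m-1-|\alpha|}$ whenever $y\in B_j$. With the polynomial $R^a_{\widehat y}$ held fixed, $F-R^a_{\widehat y}=\sum_j\phi_j(G_j-R^a_{\widehat y})$ near $y$. The Leibniz rule therefore yields
\[
\partial^\alpha(F-R^a_{\widehat y})(y)=o(t)\,\varrho^{m-1-|\alpha|}=o(t^{m-|\alpha|}).
\]
Together with \eqref{eq:g2}, this proves \eqref{eq:converse}, and Lemma~\ref{l:converse} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jets}]
For sufficiency, take $U=\rn$ and $G_j=Q_j$. Conversely, if $F$ exists, then (i) holds. With $u=F-P_a$ we have $F-R^a_x=u-J_xu$ for $x\in K$, so (ii) follows from \eqref{eq:T1} and \eqref{eq:T2}.
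\end{proof}

\section{Extensions without prescribed derivatives}\label{sec:main}

\begin{theorem}\label{thm:stable}
Let $L$ be a stable bundle over $E$ with nonempty fibers. For every $a\in E$ and $p\in L(a)$, there is a $D^m$-section $F$ of $L$ on $\rn$ with $J_aF=p$.
\end{theorem}

The difficulty is that each $P\in L^+(a)$ comes with its own choice of jets at the points near $a$, whereas one choice must serve all points $a$. On a portion of any closed subset of $E$, we make the choice canonical by intersecting the fibers with a translation invariant space spanned by monomials. This device comes from Hironaka's division, as used by E.~Bierstone and P.~Milman \cite{BM}; translation invariant complements also play a central role in \cite{CFIK}.

Until the end of the proof, $L$ is as in Theorem~\ref{thm:stable}.

\begin{lemma}\label{l:local}
Let $a\in E$, $P\in L^+(a)$ and $\eps>0$. For all sufficiently small $r>0$, there is $G\in C^{m-1}(\rn,\R^d)$ such that $J_xG\in L(x)$ for $x\in E\cap\cB(a,r)$ and $\|G-P\|_{a,r}\le\eps$.
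\end{lemma}

\begin{proof}
Consider the bundle $L(x)-J_xP$ over $X=E\cap\cB(a,r)$. Let $b\in X$ and $p\in L(b)$. By \eqref{S}, $p$ lies in the closure of the affine space $J_bL^+(b)$, so $p=J_bP'$ for some $P'\in L^+(b)$. Let $q_x$ be as in \eqref{eq:prol} for $P'$ at $b$. The polynomials $q_x+J_x(P'-P)$ verify condition (I) of Theorem~\ref{thm:Fef}, since $\partial^\alpha(J_xQ-J_yQ)(y)=O(|x-y|^{m-|\alpha|})$ for $Q=P'-P$.

Now rescale, replacing each map $g$ by $\xi\mapsto r^{-m}g(a+r\xi)$. Condition (I) is preserved. For small $r$, condition (II) holds with $M=\eps/C_0$, by \eqref{eq:prol} and \eqref{eq:size} for $P$ at $a$. Apply Theorem~\ref{thm:Fef}, scale back and add $P$.
\end{proof}

Call $x\in\rn$ \emph{solvable} if $x\notin E$, or if every $p\in L(x)$ equals $J_xF$ for some $D^m$-section $F$ on a neighborhood of $x$. Let $\Omega$ be the interior of the set of solvable points.

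\begin{lemma}\label{l:dense}
Let $U\subset\Omega$ be open. The $D^m$-sections on $U$ form a nonempty dense subset of the set of all sections on $U$, in the topology of Theorem~\ref{thm:spectral}.
\end{lemma}

\begin{proof}
A partition of unity gives a $D^m$-section $F_0$ on $U$. Let $\mathcal M_0$ be the set of $Z\in D^m(U)$ with $J_xZ\in I(x)$ for all $x\in E\cap U$. It is a module over the smooth functions, so its closure is a module over $C^{m-1}(U,\R)$. Multiplying differences of local $D^m$-sections by cut-off functions, we see that $J_x\mathcal M_0=I(x)$ for $x\in E\cap U$. Clearly $J_x\mathcal M_0=\PP_{m-1}$ for $x\in U\setminus E$. By Theorem~\ref{thm:spectral}, $G-F_0$ lies in the closure of $\mathcal M_0$ for every section $G$ on $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
It suffices to prove that $\Omega=\rn$. Indeed, Lemma~\ref{l:dense} then gives a global $D^m$-section, which can be glued to a local one having the jet $p$ at $a$. So suppose that the closed set $K=\rn\setminus\Omega\subset E$ is nonempty.

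An \emph{index} is a pair $\mu=(\gamma,i)$, where $\gamma$ is a multi-index of any order and $1\le i\le d$. Put
\[
|\mu|=|\gamma|,\qquad\mu+\beta=(\gamma+\beta,i),\qquad c_\mu(x,P)=\partial^\gamma P_i(x)/\gamma!,
\]
where $P_i$ is the $i$-th component of $P$. Order the indices first by $|\gamma|$, then lexicographically by $\gamma$, and then by $i$. The \emph{leading index} at $x$ of a polynomial $P\ne0$ is the least $\mu$ with $c_\mu(x,P)\ne0$. Multiplication by $(\cdot-x)^\beta$ adds $\beta$ to it. Let $\Lambda(x)$ be the set of leading indices at $x$ of the nonzero elements of $I(x)$. Then
\begin{equation}\label{eq:monotone}
\mu\in\Lambda(x),\quad|\mu+\beta|\le m-1\quad\Longrightarrow\quad\mu+\beta\in\Lambda(x).
\end{equation}

For $|\mu|\le m-1$, the number $s_\mu(x)=\card\{\nu\in\Lambda(x):\nu\le\mu\}$ is the rank of the map $q\mapsto(c_\nu(x,q))_{\nu\le\mu}$ on $I(x)$. By stability and \eqref{S}, $\dist(q,I(y))\to0$ as $y\to x$ in $E$, for every $q\in I(x)$. Hence each $s_\mu$ is lower semicontinuous. Near a point where $\sum_\mu s_\mu$ attains its maximum on $K$, every $s_\mu$ is therefore constant on $K$. We obtain an open set $U_1$ meeting $K$ and a set $\Lambda$ such that
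\[
\Lambda(x)=\Lambda\qquad\text{for all }x\in K\cap U_1 .
\]
We shall show that every $x_0\in K\cap U_1$ is solvable. Then $U_1\subset\Omega$, which is a contradiction.

Fix such an $x_0$ and an element of $L(x_0)$. Subtracting this polynomial from all fibers preserves stability, $\Omega$ and the spaces $I(x)$. So we may assume that the element is $0$. Put
\begin{gather*}
V=\{P\in\PP_m:\partial^\gamma P_i\equiv0\text{ for all }(\gamma,i)\in\Lambda\},\qquad V_0=V\cap\PP_{m-1},\\
\Lambda^+=\{\mu+\beta:\mu\in\Lambda,\ |\mu+\beta|\le m\}.
\end{gather*}
For any fixed $x$, we have $P\in V$ if and only if $c_\nu(x,P)=0$ for all $\nu\in\Lambda^+$. By \eqref{eq:monotone}, $q\in\PP_{m-1}$ lies in $V_0$ if and only if $c_\mu(x,q)=0$ for all $\mu\in\Lambda$. In particular, $J_xV\subset V_0$ for every $x$.

For $x\in K\cap U_1$, the map $q\mapsto(c_\mu(x,q))_{\mu\in\Lambda}$ is an isomorphism of $I(x)$ onto $\R^\Lambda$. So $\PP_{m-1}=I(x)\oplus V_0$. Let $\Pi_x$ be the projection onto $V_0$ along $I(x)$, and let $p_x$ be the only element of $L(x)\cap V_0$. Then $\Pi_xL(x)=\{p_x\}$ and $p_{x_0}=0$.

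\begin{claim}\label{claim}
There are $r_0>0$ with $\cB(x_0,r_0)\subset U_1$ and a Baire one map $x\mapsto P_x\in L^+(x)\cap V$ on $K_0=K\cap\cB(x_0,r_0)$. We have $J_xP_x=p_x$ and, in the notation \eqref{eq:notation}:
\begin{enumerate}[(a)]
\item For every $a\in K_0$, every $\eps>0$, all sufficiently small $r>0$ and every $x\in K_0\cap\cB(a,r)$, there is a section $G^x$ on $B(a,2r)$ such that
\[
|\partial^\alpha(G^x-R^a_x)(y)|\le\eps r\,|x-y|^{m-1-|\alpha|}\qquad\text{for }y\in B(a,2r).
\]
\item The family $(P_x)_{x\in K_0}$ satisfies condition (ii) of Theorem~\ref{thm:jets}.
\end{enumerate}
\end{claim}

We first finish the proof of the theorem, assuming the claim. Carry out the construction of Section~\ref{sec:jets} for $K_0$ and $(P_x)_{x\in K_0}$, and let $U=B(x_0,r_0/10)$. If $B_j$ meets $U$, then $\varrho_j<r_0/5$ and $|z_j-x_0|<r_0/5$. Hence
\[
B_j^*:=B(z_j,\varrho_j)\subset B(x_0,r_0)\setminus K_0\subset\Omega .
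\]
Let $e_j$ be the infimum of $|G-Q_j|_j$ over all sections $G$ on $B_j^*$. By Lemma~\ref{l:dense}, $e_j$ is finite and there is a $D^m$-section $G_j$ on $B_j^*$ with
\[
|G_j-Q_j|_j\le e_j+\varrho_j^2 .
\]
This choice does not refer to any particular point $a$, because $Q_j$ does not.

Let $a\in U\cap\partial K_0$ and $\eps>0$. For $z_j$ close to $a$, put $r=2|z_j-a|$. Then $\widehat z_j\in\cB(a,r)$ and $B_j^*\subset B(a,r)$. So the section $G^{\widehat z_j}$ from Claim~\ref{claim}(a) competes in the definition of $e_j$, and
\[
e_j\le|G^{\widehat z_j}-R^a_{\widehat z_j}|_j+|R^a_{\widehat z_j}-Q_j|_j\le C\eps|z_j-a|+o(|z_j-a|)
\]
by \eqref{eq:QR}. Since $\eps$ is arbitrary and $\varrho_j\le|z_j-a|$, condition \eqref{eq:GQ} holds.

Proposition~\ref{prop:glue} now gives $F\in D^m(U)$ with $J_xF=p_x\in L(x)$ for $x\in U\cap K_0$. On $U\setminus K_0$, the map $F$ is glued from sections. Thus $F$ is a $D^m$-section on $U$, and $J_{x_0}F=0$. This shows that $x_0$ is solvable.
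\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]
Let $(q_\mu)_{\mu\in\Lambda}$ be the basis of $I(x_0)=L(x_0)$ with $c_\nu(x_0,q_\mu)=\delta_{\mu\nu}$ for $\mu,\nu\in\Lambda$. Choose $\kappa>0$ such that
\begin{equation}\label{eq:matrix}
\bigl\|\bigl(c_\nu(x,\widetilde q_\mu)\bigr)_{\mu,\nu\in\Lambda}-\mathrm{Id}\bigr\|\le\tfrac12
\quad\text{whenever }|x-x_0|<\kappa\text{ and all }|\widetilde q_\mu-q_\mu|<\kappa .
\end{equation}
By \eqref{S}, near $x_0$ there are Baire one selections $P^0_x$ and $P^\mu_x$ ($\mu\in\Lambda$) of $L^+$ with $|J_xP^0_x|<\kappa/2$ and $|J_xP^\mu_x-q_\mu|<\kappa/2$.

Apply Lemma~\ref{l:local} at $x_0$ to $P^\mu_{x_0}$ and $P^0_{x_0}$, with a small $\eps$, and subtract. We get $C^{m-1}$ maps $Z_\mu$ such that $|J_xZ_\mu-q_\mu|<\kappa$ for $x$ near $x_0$, and $J_xZ_\mu\in I(x)$ for $x\in E$ near $x_0$. Choose $r_0<\min(1,\kappa)/2$ such that $\cB(x_0,2r_0)\subset U_1$ and all these local statements hold on this ball.

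\smallskip
\emph{The selection.} Let $x\in K_0$. By Lemma~\ref{l:module}, $I^+(x)=L^+(x)-L^+(x)$ is a linear space invariant under the maps $Y\mapsto T_x(\varphi Y)$. Also $J_xI^+(x)\subset I(x)$. By \eqref{eq:matrix}, there are unique linear combinations $Y_{\mu,x}\in I^+(x)$ of the polynomials $P^\lambda_x-P^0_x$, $\lambda\in\Lambda$, such that
\[
c_\nu(x,Y_{\mu,x})=\delta_{\mu\nu}\qquad(\mu,\nu\in\Lambda).
\]
They are Baire one in $x$, since matrix inversion is continuous. The leading index of $J_xY_{\mu,x}\in I(x)$ belongs to $\Lambda$, so it equals $\mu$. Indices of order $m$ come after those of lower order, so $\mu$ is also the leading index of $Y_{\mu,x}$.

For each $\nu\in\Lambda^+\setminus\Lambda$, fix a representation $\nu=\mu+\beta$ with $\mu\in\Lambda$, and put $Y_{\nu,x}=T_x((\cdot-x)^\beta Y_{\mu,x})$. Now, for every $\nu\in\Lambda^+$, the polynomial $Y_{\nu,x}\in I^+(x)$ has leading index $\nu$ at $x$, with coefficient $1$.

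Start with $P=P^0_x$. For $\nu\in\Lambda^+$ in increasing order, replace $P$ by $P-c_\nu(x,P)Y_{\nu,x}$. Each step annihilates one coefficient and leaves the earlier ones unchanged. The result $P_x$ lies in $L^+(x)\cap V$ and is Baire one in $x$. Since $J_xP_x\in L(x)\cap V_0$, we have $J_xP_x=p_x$.

\smallskip
\emph{The projections.} From now on, $C$ may depend on the maps $Z_\mu$. Let $x\in K_0$ and $q\in\PP_{m-1}$. Matching the coefficients with indices in $\Lambda$ and using \eqref{eq:matrix}, we obtain
\begin{equation}\label{eq:Z}
q-\Pi_xq=J_xZ,\qquad\text{where }Z=\sum_{\mu\in\Lambda}t_\mu Z_\mu,\quad|t_\mu|\le C\max_\alpha|\partial^\alpha q(x)| .
\end{equation}
In particular, the projections $\Pi_x$, $x\in K_0$, are uniformly bounded.

Suppose that all derivatives of $q$ of order at most $s$ vanish at $x$. The polynomial $q-\Pi_xq\in I(x)$ has the same coefficients with indices in $\Lambda$ as $q$. So it is either zero or has a leading index of order greater than $s$. Hence the derivatives of $\Pi_xq$ of order at most $s$ vanish at $x$ too. Splitting a general $q$ into its Taylor polynomial of order $|\alpha|$ and the rest, we conclude that
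\begin{equation}\label{eq:triang}
|\partial^\alpha(\Pi_xq)(x)|\le C\max_{|\beta|\le|\alpha|}|\partial^\beta q(x)| .
\end{equation}

\smallskip
\emph{Proof of (a).} Let $a\in K_0$ and $\eps>0$. For all small $r<r_0/2$, Lemma~\ref{l:local} gives a section $G$ on $B(a,2r)$ with $\|G-P_a\|_{a,2r}\le\eps$. Given $x\in K_0\cap\cB(a,r)$, let $q=J_x(G-P_a)$. Then $|\partial^\alpha q(x)|\le2\eps r$. Take $Z$ from \eqref{eq:Z} and put $G^x=G-Z$. This is a section on $B(a,2r)$, and
\[
J_xG^x=J_xP_a+\Pi_xq\in V_0 .
\]
Hence $J_xG^x=p_x$. The derivatives of order $m-1$ of $u=G^x-P_a$ are bounded by $C\eps r$ on $B(a,2r)$. Moreover,
\begin{equation}\label{eq:RinV}
R^a_x=P_a-J_xP_a+p_x=P_a+J_xu .
\end{equation}
So $G^x-R^a_x=u-J_xu$, and \eqref{eq:T2} gives (a) with $C\eps$ in place of $\eps$.

\smallskip
\emph{Proof of (b).} Let $x,y\in K_0\cap\cB(a,r)$, with $r\le1/2$ and $G^x$ as in (a). By \eqref{eq:RinV}, $R^a_x\in V$, so $J_yR^a_x\in V_0$. Since $J_yG^x\in L(y)$, we get
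\[
p_y-J_yR^a_x=\Pi_yJ_y(G^x-R^a_x).
\]
Now \eqref{eq:triang}, (a) and $|x-y|\le1$ imply
\[
|\partial^\alpha(p_y-R^a_x)(y)|\le C\eps r\max_{|\beta|\le|\alpha|}|x-y|^{m-1-|\beta|}=C\eps r\,|x-y|^{m-1-|\alpha|}.\qedhere
\]
\end{proof}

Lemma~\ref{l:ref} and Theorem~\ref{thm:stable} give the general form of our criterion.

\begin{corollary}\label{cor:bundle}
Let $L_0$ be any bundle over $E$, and $L_N$ its $N$-th iterated refinement. Then $L_0$ has a $D^m$-section on $\rn$ if and only if all fibers of $L_N$ are nonempty. In that case, $L_N(a)$ is the set of the jets $J_aF$ of all such sections $F$.
\end{corollary}

Linear systems correspond to the bundles $L_0(x)=\{p:M(x)p(x)=f(x)\}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertions (i)--(iii) follow from Lemma~\ref{l:ref} and Corollary~\ref{cor:bundle}. Let $F\in D^m(\rn)$ extend $f$. By Whitney's approximation theorem \cite[Lemma~6]{W1}, there is a real analytic $\widetilde F$ on $\rn\setminus E$ with $|\partial^\alpha(\widetilde F-F)(y)|\le\dist(y,E)^{m+1}$. Lemma~\ref{l:converse}, applied to $\widetilde F$, $K=E$ and $P_a=T_aF$, proves (iv).
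\end{proof}

\begin{remark}\label{rem:example}
For $n\ge2$, the refinement cannot be replaced by the operation $L\mapsto(J_xL^+(x))_{x\in E}$, however often it is iterated. For $m=1$ this phenomenon was found in \cite[Theorem~5]{ALP}. Here is a planar example for all $m$; for $n>2$, multiply it by $\R^{n-2}$.

Let $\Gamma\subset\R\times\{0\}$ be the Cantor set, with bounded gaps $(s_j,s_j+\ell_j)$, $j\in\N$. Choose $\sigma_j\in\{0,1\}$ so that each of the two values is taken on a set of points $(s_j,0)$ dense in $\Gamma$. Let
\[
\Delta_j=\{(s_j+t,v):0\le t\le\ell_j/3,\ 0\le v\le t/j\},\qquad E=\Gamma\cup\bigcup_j\Delta_j .
\]
Put $P_x=\sigma_jv^m$ for $x\in\Delta_j$, $P_x=0$ for all other $x\in E$, and $f(x)=P_x(x)$. If $F\in D^m(\R^2)$ extended $f$, its values on the triangle $\Delta_j$ would force $T_{(s_j,0)}F=\sigma_jv^m$. Then $\partial_v^mF|_\Gamma$ would have no point of continuity. So $f$ has no such extension.

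Let $L(x)=\{J_xP_x\}$. We check that $P_a\in L^+(a)$ for all $a\in E$; this is trivial for $a\notin\Gamma$. Take a smooth $\chi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-3/2,3/2]$. Put $\theta_j(s_j+t,v)=\chi(3t/\ell_j)\chi(jv/t)$ for $t>0$, and $\theta_j=0$ otherwise. These functions have disjoint supports, and
\[
|\partial^\alpha(\theta_jv^m)|\le C\bigl(\dist(\cdot,\Gamma)/j\bigr)^{m-|\alpha|}.
\]
For $a\in\Gamma$, the map $G=P_a+\sum_j\theta_j(\sigma_jv^m-P_a)$ is therefore a section of $L$. Each summand vanishes near $a$, so the same estimate gives $\|G-P_a\|_{a,r}\to0$. By \eqref{eq:T2}, $P_a\in L^+(a)$. Since prolongation preserves inclusions, every iterate of $L_0$ under the above operation contains $L$, and so has nonempty fibers.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{l:sel}}\label{app:sel}

We refine the topology of $K$, so that the question becomes one about continuous selections. These are found by combining Glaeser's argument with Michael's theorem, as in \cite{FK}.

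\begin{proof}[Proof of Lemma~\ref{l:sel}]
(i) We use induction on $l$, for all $K$ and $O$ at once. The case $l=0$ is clear. Let $h$ be the selection, and let $\eps$ and $K'$ be given. Take a point $x$ of continuity of $h|_{K'}$ and a ball $O'\subset O$ centered at $h(x)$ of radius less than $\eps$. For small $\delta$, $h$ maps $K'\cap\cB(x,\delta)$ into $O'$, and the induction hypothesis applies.

(ii) Suppose first that some compact set $K_1$ is $(l+1)$-admissible for an open set $O_1$, and let $\eps>0$. We claim that $K_1$ is a countable union of compact sets, each $l$-admissible for a ball in $O_1$ of radius less than $\eps$. Let $G$ be the union of all relatively open subsets of $K_1$ that can be covered by countably many such subsets of $K_1$. By the Lindel\"of property, $G$ can be so covered. If $K'=K_1\setminus G$ were nonempty, take $x$ and $\delta$ from Definition~\ref{def:adm}. Then $K_1\cap B(x,\delta)\subset G\cup(K'\cap\cB(x,\delta))$, whence $x\in G$, a contradiction.

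Let $w=\dim\WW$. Applying the claim repeatedly, we get a countable family of triples $(K_1,O_1,l)$, where $K_1\subset K$ is $l$-admissible for the open ball $O_1\subset O$, with two properties:
\begin{enumerate}[(1)]
\item the sets $K_1$ from the triples with $l=2w+2$ cover $K$;
\item for every triple $(K_1,O_1,l+1)$, every $x\in K_1$ and every $j\in\N$, there is a triple $(K^j,O^j,l)$ such that $x\in K^j$, $O^j\subset O_1$ and $O^j$ has radius less than $1/j$.
\end{enumerate}

Let $\tau$ be the topology on $K$ generated by the relatively open sets and all the sets $K_1$. It is metrizable, because the identity and the indicator functions of the closed sets $K_1$ embed $(K,\tau)$ into $K\times\{0,1\}^\N$. Every $\tau$-open set is $F_\sigma$ in the original topology. So every $\tau$-continuous map $K\to\WW$ is Baire one.

For $x\in K$, put $H_0(x)=H(x)$ and
\[
H_{l+1}(x)=\{v\in H_l(x):\dist(v,H_l(y))\to0\text{ as }y\to x\text{ in }\tau\}.
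\]
These are affine subspaces. We show by induction on $l$ that $H_l(x)\cap\overline{O_1}\ne\emptyset$ for every triple $(K_1,O_1,l)$ and every $x\in K_1$. For $l=0$ this follows from the definition.

Consider a triple $(K_1,O_1,l+1)$ and $x\in K_1$. Let $v\in\overline{O_1}$ be a cluster point of the centers of the balls $O^j$ from (2). Given $\eps>0$, we have $\overline{O^j}\subset B(v,\eps)$ for some $j$. Then $\dist(v,H_l(y))<\eps$ for all $y$ in the $\tau$-neighborhood $K^j$ of $x$, including $y=x$. As $H_l(x)$ is closed, $v\in H_{l+1}(x)$.

By (1), every fiber of $H_{2w+2}$ meets $\overline O$. By Lemma~\ref{l:stab}, $H_{2w+3}=H_{2w+2}$, which means that $H_{2w+2}$ is $\tau$-lower semicontinuous. So is the map
\[
x\mapsto\overline{\{v\in H_{2w+2}(x):\dist(v,O)<\eta/2\}},
\]
whose values are nonempty, closed and convex. By Michael's theorem \cite{Mi}, such a map on a metrizable space has a continuous selection. This is the required $h$.
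\end{proof}

\section{Extensions from subsets of $\R$ and from semialgebraic sets}\label{app:special}

Let $n=d=1$. Write $\der E$ for the set of accumulation points of $E$ and, for distinct points of $E$,
\[
f[x_1,\dots,x_m]=\sum_{i=1}^m f(x_i)\prod_{j\ne i}(x_i-x_j)^{-1}.
\]
We use two classical facts for $m\ge2$. By Whitney's theorem \cite{W2}, $f$ has a $C^{m-1}$ extension if $f[x_1,\dots,x_m]$ has a finite limit at $(a,\dots,a)$ for every $a\in\der E$. By Favard's theorem \cite{Fav}, a function $u$ on a finite set of at least $m$ points has a $C^{m-2}$ extension $v$ such that $v^{(m-2)}$ is Lipschitz with constant at most $C(m)\max|u[x_1,\dots,x_m]|$.

The next proposition says that a $D^m$ extension exists exactly when the same divided difference is \emph{differentiable} at these diagonal points. For perfect sets, a characterization was given in \cite{Ci}.

\begin{proposition}\label{prop:line}
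Let $E\subset\R$ be closed. A function $f\colon E\to\R$ has an $m$-times differentiable extension to $\R$ if and only if, for every $a\in\der E$, there are $b(a),c(a)\in\R$ such that for every $\eps>0$,
\begin{equation}\label{eq:dd}
\Bigl|f[x_1,\dots,x_m]-b(a)-c(a)\sum_{i=1}^m(x_i-a)\Bigr|\le\eps\max_i|x_i-a|
\end{equation}
for all distinct $x_1,\dots,x_m\in E$ sufficiently close to $a$.
\end{proposition}

\begin{proof}
If $P=\sum_{i\le m}t_i(\cdot-a)^i$, then $P[x_1,\dots,x_m]=t_{m-1}+t_m\sum_i(x_i-a)$. For $u\in C^{m-1}(\R)$, we have $u[x_1,\dots,x_m]=u^{(m-1)}(\xi)/(m-1)!$ for some $\xi$ in the convex hull of the nodes. Necessity follows by taking $u=F-T_aF$.

For $m=1$, sufficiency is Ma\v r\'\i k's theorem \cite{Mar}. Let $m\ge2$, and let $G$ be a $C^{m-1}$ extension of $f$. Then $b=G^{(m-1)}/(m-1)!$ on $\der E$. Put $L(x)=\{J_xG\}$ for $x\in\der E$. At isolated points of $E$, put $L(x)=\{p:p(x)=f(x)\}$ and $c(x)=0$. Let
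\[
P_a=J_aG+c(a)(\cdot-a)^m\qquad(a\in E).
\]
We show that $a\mapsto P_a$ is a Baire one selection of $L^+$. Since $J_xP_x=J_xG$ is continuous, \eqref{S} then gives $L'=L$ on $\der E$. At isolated points this equality is trivial, so Theorem~\ref{thm:stable} finishes the proof.

Letting all $x_i$ tend to a point of $\der E$ in \eqref{eq:dd}, we see that $mc(a)$ is the derivative of $b$ relative to $\der E$ at every $a\in\der\der E$. By Ma\v r\'\i k's theorem applied to $b$, the function $c$ is Baire one on $\der\der E$. This set is closed and its complement in $E$ is countable. Hence $c$ is Baire one on $E$.

It remains to prove that $P_a\in L^+(a)$ for $a\in\der E$. Let $u=G-P_a$ and $\eps>0$. For small $r$, we have $|u[x_1,\dots,x_m]|\le\eps r$ for nodes in $E\cap B(a,2r)$. Hence $|u^{(m-1)}|\le C\eps r$ on $\der E\cap\cB(a,r)$.

Let $S$ be finite, $a\in S\subset E\cap\cB(a,r)$. For $j>1/r$, enlarge $S$ by $m$ points of $E$ within $1/j$ of each point of $S\cap\der E$. Let $v_j$ be Favard's extension of $u$ from the enlarged set. By Rolle's theorem, each $(v_j-u)^{(i)}$, $i\le m-2$, has a zero within $1/j$ of every point of $S\cap\der E$, in particular of $a$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally in $C^{m-2}$ to some $v$. Then $v^{(m-2)}$ is $C\eps r$-Lipschitz, $v=u$ on $S$, and $v^{(i)}=u^{(i)}$ on $S\cap\der E$ for $i\le m-2$.

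Put $q_x=J_xu$ for $x\in S\cap\der E$. For the other $x\in S$, let $q_x$ be the Taylor polynomial of $v$ of order $m-2$ at $x$. In both cases, $q_x$ differs from this Taylor polynomial by $t_x(\cdot-x)^{m-1}$ with $|t_x|\le C\eps r$. So \eqref{eq:prol} holds with $C\eps$ in place of $\eps$.
\end{proof}

Finally, let $n$ and $d$ be arbitrary. Call a bundle $L$ \emph{semialgebraic} if $E$ and $\{(x,p):p\in L(x)\}$ are semialgebraic sets.

\begin{proposition}\label{prop:semialg}
If $L$ is semialgebraic, then $0$-admissibility may be used in Definition~\ref{def:ref}, and $L'$ is semialgebraic. For semialgebraic bundles defined over $\mathbb Q$, the existence of a $D^m$-section on $\rn$ is algorithmically decidable.
\end{proposition}

\begin{proof}
Definition~\ref{def:prol} is a first-order formula, so $L^+$ is semialgebraic by the Tarski--Seidenberg theorem. Suppose that $E\cap\cB(a,\delta)$ is $0$-admissible for $O=B(p,\eps)\times\HH$. Semialgebraic choice gives a semialgebraic selection of $H$ on this set with values in $O$. It is continuous on each cell of a finite partition into locally closed cells, and hence Baire one. By Lemma~\ref{l:sel}(i), the set is $l$-admissible for all $l$. The converse follows from Lemma~\ref{l:sel}(ii), with $2\eps$ in place of $\eps$.

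Thus $L'$ is defined from $L$ by a fixed first-order formula. The criterion of Corollary~\ref{cor:bundle} becomes a first-order sentence about the real field, and Tarski's algorithm decides it.
\end{proof}

\end{document}
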